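\documentclass[10pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fn}{\mathrm{fn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\title{Chasing Convex Bodies Nearly Optimally at Every Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A player in a $d$-dimensional normed space is shown convex sets $K_1,\dots,K_N$ one at a time and must step into each of them. The distance travelled is compared with the shortest path that knows all the sets in advance. Sellke's functional Steiner point is $d$-competitive for this problem, $(d+1)$-competitive for convex functions, and $O(\sqrt{d\log N})$-competitive in Euclidean space. Christianson recently proved that $\Omega(d)$ is necessary in every norm when $N$ is unrestricted. The dependence on $N$ remained open by a polynomial factor in $d$.

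We determine it up to a factor $O(\sqrt{\log d})$. For $N\geq d$ we prove a lower bound $\Omega(\min\{d,\sqrt{d\log N/\log d}\})$ in every norm, and we improve the Euclidean upper bound to $O(\sqrt{d\log(2N/d)})$. We obtain bounds at least as close in every $\ell^p$. We also show that for unrestricted $N$ the competitive ratio in $\ell^1$ is \emph{exactly} $d$ for bodies and \emph{exactly} $d+1$ for functions.
\end{abstract}

\section{Introduction}

Fix a normed space $X$ of dimension $d$. In \emph{chasing convex bodies}, a player begins at $x_0=0$. At each time $n=1,\dots,N$ a convex set $K_n\subseteq X$ is revealed, and the player must choose $x_n\in K_n$ before seeing any later set. The player pays $\sum_n\|x_n-x_{n-1}\|$, and the benchmark is
\[
\OPT_N=\min\Big\{\sum_{n=1}^N\|y_n-y_{n-1}\| \;:\; y_0=0,\ y_n\in K_n\Big\}.
\]
An algorithm is $\alpha$-\emph{competitive} if it never pays more than $\alpha\cdot\OPT_N$. We write $\alpha(X,N)$ for the infimum of the achievable $\alpha$ on sequences of at most $N$ requests, and $\alpha(X)$ for the infimum with no limit on the length. In \emph{chasing convex functions} the requests are convex functions $f_n:X\to[0,\infty)$, and both the player and the benchmark pay the value of $f_n$ at their $n$-th point on top of their movement. We denote the corresponding ratio by $\alpha^{\fn}(X)$.

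The problem goes back to Friedman and Linial \cite{FL93}. Revealing the coordinates of a random vertex of the cube one by one forces ratio $\sqrt d$ in Euclidean space and $d$ in $\ell^\infty$. The first upper bound valid in all dimensions was $2^{O(d)}$ \cite{BLLS19}. For nested requests, \cite{BKLLS20} brought in the Steiner point and found the ratio in each $\ell^p$ up to logarithmic factors. Sellke \cite{Sel20} then applied a functional version of the Steiner point to the work function and proved
\begin{equation}\label{eq:sellke}
\alpha(X)\leq d,\qquad \alpha^{\fn}(X)\leq d+1,\qquad \alpha(\ell^2_d,N)=O\big(\sqrt{d\log N}\big).
\end{equation}
The Euclidean bound $O(\min\{d,\sqrt{d\log N}\})$ was found independently in \cite{AGGT21}.

Christianson \cite{Chr26} recently showed that $\alpha(X)\geq cd$ in every norm, for a universal $c>0$. His proof convexifies the instance of Bubeck, Coester and Rabani \cite{BCR23} for metrical service systems. That instance has $d^{\Theta(d)}$ requests. With only $N$ requests it must be placed in a subspace, where it yields a ratio of order $\log N/\log\log N$. So at $N=e^{\sqrt d}$, for example, the Euclidean ratio was only known to lie between $\sqrt d$ and $d^{3/4}$. The constants in \eqref{eq:sellke} were also only partly understood. The first is attained in $\ell^\infty$. To our knowledge the second was known to be attained only for $d=1$ \cite{AS18}.

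\paragraph{Main Result}

We sharpen the Euclidean bound in \eqref{eq:sellke}, extend it to all $\ell^p$, and prove nearly matching lower bounds for every $N\geq d$. The next statement collects Theorems~\ref{thm:lower}, \ref{thm:euclid} and~\ref{thm:lp} and Corollary~\ref{cor:norms}.

\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ such that the following hold for all $N\geq d\geq 2$.
\begin{enumerate}
\item Every $d$-dimensional normed space satisfies
\[
\alpha(X,N)\geq c\min\Big\{d,\ \sqrt{\frac{d\log N}{\log d}}\Big\}.
\]
\item In Euclidean space, $\alpha(\ell^2_d,N)\leq C\sqrt{d\log(2N/d)}$.
\item For $1\leq p<\infty$ and $\bar p=\max\{p,2\}$, there is a constant $C_p$ depending only on $p$ with
\[
c\,d\min\Big\{1,\frac{\log N}{d\log d}\Big\}^{1/\bar p}\leq \alpha(\ell^p_d,N)\leq C_p\,d\min\Big\{1,\frac{\log N}{d}\Big\}^{1/\bar p}.
\]
\end{enumerate}
\end{thm}

Thus the factor $\sqrt{\log N}$ in \eqref{eq:sellke} is intrinsic to the problem, up to $\sqrt{\log d}$. At $N=e^{\sqrt d}$ the Euclidean ratio is $d^{3/4}$ up to that factor. Taking $N=d^d$ recovers the theorem of \cite{Chr26}. The Euclidean bounds agree up to constants when $N=O(d)$ and when $N\geq d^{\Omega(d)}$. Between these ranges a gap of at most $O(\sqrt{\log d})$ remains, which we have not been able to close.

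Our second result shows that a single norm attains both constants in \eqref{eq:sellke}. In particular $d+1$ cannot be lowered in any dimension.

\begin{thm}\label{thm:exact}
For every $d\geq1$ we have $\alpha(\ell^1_d)=d$ and $\alpha^{\fn}(\ell^1_d)=d+1$.
\end{thm}

Both lower bounds come from one operation. We play a hard instance many times, and let a few new coordinates control the scale of each copy. An offline player can set these coordinates so that most copies shrink, and an online player cannot. Profiting from random fluctuations among recursive copies is the mechanism of \cite{BCR23}, and passing from Euclidean space to all norms through Milman's theorem follows \cite{Chr26}. The main new point is that a block of $m$ coordinates raises the Euclidean ratio by $\Omega(\sqrt m)$ \emph{additively}, while multiplying the number of requests by only a polynomial in $d$. Using $k$ blocks of size $d/k$ gives ratio $\Omega(\sqrt{dk})$ with $d^{O(k)}$ requests. Theorem~\ref{thm:exact} instead uses one coordinate at a time, and realizes inside $\ell^1$ the two-state unfair task system of \cite{BKRS00,Sei99}.

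\section{Problem Setup}

\subsection{Notations and Conventions}

Set requests are nonempty, compact and convex. The unit balls of $X$ and $X^*$ are $B_1$ and $B_1^*$, and $t_+=\max\{t,0\}$. The exponent conjugate to $p$ is always $q$. The space $X\oplus_pY$ has norm $(\|x\|^p+\|z\|^p)^{1/p}$ and dual $X^*\oplus_qY^*$. Constants $c,C,C_p$ may change from line to line. By convexity, the mean of a randomized algorithm is a deterministic algorithm of no larger cost, so we consider deterministic algorithms only.

\subsection{Dual Formulation}

We control the online player through a random sequence of dual vectors. Each request points along the expected decrease of this sequence.

\begin{defn}
An \emph{adversary} of length $N$ in $X$ consists of a finite probability space with a filtration $\mathcal F_1\subseteq\dots\subseteq\mathcal F_N$, deterministic numbers $b_1,\dots,b_N\geq0$, and $\mathcal F_n$-measurable vectors $u_n\in B_1^*$ with $\E u_1=0$. Setting $u_{N+1}=0$, its \emph{requests} are
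\[
f_n(x)=\big(b_n-\langle g_n,x\rangle\big)_+,\qquad g_n=u_n-\E[u_{n+1}\mid\mathcal F_n].
\]
Its \emph{value} is $\sum_n b_n$.

A \emph{tour} is a random sequence $y_1,\dots,y_N\in X$, which need not be adapted. Setting $y_0=y_{N+1}=0$, its cost is
\[
\Gamma=\sum_{n=1}^{N+1}\|y_n-y_{n-1}\|+\sum_{n=1}^Nf_n(y_n).
\]
A $V$-\emph{certificate} is an adversary of value $V$ together with a tour satisfying $\E\Gamma\leq1$. It is \emph{feasible} if $f_n(y_n)=0$ always holds. It is \emph{strong} if it is feasible and $\E\Gamma^2\leq1$.
\end{defn}

Multiplying every $b_n$ and $y_n$ by the same positive number multiplies both the value and $\Gamma$ by that number. We call this \emph{rescaling}.

\begin{prop}\label{prop:cert}
If $X$ has a $V$-certificate then $\alpha^{\fn}(X)\geq V$. If $X$ has a feasible $V$-certificate of length $N$ then $\alpha(X,N)\geq V$.
\end{prop}

\begin{proof}
The points $x_n$ of an online algorithm are $\mathcal F_n$-measurable. Summation by parts gives
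\begin{equation}\label{eq:weak}
\E\sum_{n=1}^N\|x_n-x_{n-1}\|\geq\E\sum_{n=1}^N\langle u_n-u_{n+1},x_n\rangle=\E\sum_{n=1}^N\langle g_n,x_n\rangle\geq V-\E\sum_{n=1}^Nf_n(x_n).
\end{equation}
So the algorithm pays at least $V$ in expectation, while the tour pays at most $1$. For the second claim, request the sets $\{f_n=0\}$ intersected with a fixed ball containing every possible $y_n$.
\end{proof}

\section{Gluing Adversaries}

The next lemma plays $M$ copies of an adversary in successive \emph{rounds}. A new variable $z$ scales the copy in round $r$ by the factor $1-\langle w_r,z\rangle$.

\begin{lem}\label{lem:glue}
Fix an adversary in $X$ of length $N$ and value $V>0$, a finite-dimensional normed space $Y$, and $1\leq p<\infty$. Let $v_1,\dots,v_M$ be finitely supported random vectors in $Y^*$ with $\|v_r\|\leq\kappa$ and $\E v_1=0$. Set $v_{M+1}=0$ and
\[
w_r=\frac{v_r-\E[v_{r+1}\mid v_1,\dots,v_r]}{V},\qquad \beta=\frac1{\|(1,\kappa)\|_q}.
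\]
Take $M$ copies of the adversary, marked by superscripts, independent of each other and of $(v_r)$. Then $X\oplus_pY$ has an adversary of length $MN$ and value $\beta MV$ whose $n$-th request in round $r$ satisfies
\begin{equation}\label{eq:scale}
f_{r,n}(sx,z)=\beta s\,f^r_n(x)\qquad\text{whenever } s=1-\langle w_r,z\rangle\geq0.
\end{equation}
\end{lem}

\begin{proof}
At step $n$ of round $r$, the filtration reveals $v_1,\dots,v_r$, the $\sigma$-fields $\mathcal F_N^1,\dots,\mathcal F_N^{r-1}$, and $\mathcal F^r_n$. Define
\[
b_{r,n}=\beta b_n,\qquad u_{r,n}=\beta\big(u^r_n,\ v_r-(b_1+\dots+b_{n-1})w_r\big).
\]
The second entry inside the parentheses lies on the segment from $v_r$ to $v_r-Vw_r=\E[v_{r+1}\mid v_1,\dots,v_r]$. It therefore has norm at most $\kappa$, and so $\|u_{r,n}\|\leq1$. Also $\E u_{1,1}=0$.

At the last step of round $r$, the conditional mean of the next dual vector is $\beta(0,v_r-Vw_r)$. Hence $g_{r,n}=\beta(g^r_n,b_nw_r)$ for $n=N$, and the same formula is immediate for $n<N$. Thus
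\[
f_{r,n}(x,z)=\beta\big(b_n(1-\langle w_r,z\rangle)-\langle g^r_n,x\rangle\big)_+,
\]
which gives \eqref{eq:scale}.
\end{proof}

When we glue certificates, each copy comes with its own tour, of cost $\Gamma_r$. We describe a tour for the glued adversary as a closed path passing through suitable points in order. By the triangle inequality, the length of this path bounds the movement cost of the tour.

\section{Exact Competitive Ratio in $\ell^1$}

\begin{lem}\label{lem:plusone}
Suppose $X$ has a $V$-certificate with $V>0$. Then $X\oplus_1\R$ has a $V'$-certificate for every $0<V'<V+1$. It is feasible if the original one is.
\end{lem}

\begin{proof}
Take an integer $a\geq V$ and put $\varepsilon=V/(2a)$. Let $\sigma_1,\sigma_2,\ldots\in\{\pm1\}$ be the Markov chain which starts uniformly and changes sign with probability $\varepsilon$ at each step. Apply Lemma~\ref{lem:glue} with $p=1$ and $v_r=\sigma_r$. Then $\beta=1$, the value is $MV$, and $w_r=\sigma_r/a$ for $r<M$.

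Choose $\zeta_1,\dots,\zeta_{M-1}\in\{\pm1\}$ as functions of all the signs $\sigma_r$. In round $r<M$, hold $z=a\zeta_r$ and follow the $r$-th tour scaled by $1-\sigma_r\zeta_r\geq 0$. In round $M$, hold $z=0$ and follow the last tour. Change $z$ only between rounds. By \eqref{eq:scale} this preserves feasibility, and the expected cost given the signs is at most
\begin{equation}\label{eq:twostate}
\sum_{r=1}^{M-1}(1-\sigma_r\zeta_r)+a\sum_{r=2}^{M-1}|\zeta_r-\zeta_{r-1}|+2a+1.
\end{equation}
We minimize this by dynamic programming. For $\zeta\in\{\pm1\}$ let $A_0(\zeta)=0$ and
\[
A_r(\zeta)=\min_{\zeta'\in\{\pm1\}}\big\{A_{r-1}(\zeta')+1-\sigma_r\zeta'+a|\zeta-\zeta'|\big\},\qquad h_r=\frac{A_r(-1)-A_r(1)}2.
\]
If $\sigma_r=1$ then $A_r(1)=A_{r-1}(1)$ and $A_r(-1)=\min\{A_{r-1}(-1)+2,\,A_{r-1}(1)+2a\}$. The case $\sigma_r=-1$ is symmetric. So $h_r$ is $h_{r-1}+\sigma_r$ truncated to $[-a,a]$, and the average of $A_r(1)$ and $A_r(-1)$ grows by $|h_r-h_{r-1}|$. The minimum of \eqref{eq:twostate} is therefore at most $2a+1$ plus the number of $r<M$ with $h_r\neq h_{r-1}$.

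The pairs $(h_{r-1},\sigma_r)$ form an irreducible Markov chain on $\{-a,\dots,a\}\times\{\pm1\}$. The coordinate $h$ moves from every state except $(a,1)$ and $(-a,-1)$. Give these two states weight $(1-\varepsilon)/\varepsilon$, and give the other $4a$ states weight $1$. These weights are stationary. Indeed a state with $|h|<a$ receives $(1-\varepsilon)+\varepsilon=1$. At each endpoint a total weight of $1+(1-\varepsilon)/\varepsilon=1/\varepsilon$ arrives, and it splits into $(1-\varepsilon)/\varepsilon$ and $1$.

By the ergodic theorem, the expected fraction of steps at which $h$ moves tends to
\[
\frac{4a}{4a+2(1-\varepsilon)/\varepsilon}=\frac{V}{V+1-\varepsilon}
\]
as $M\to\infty$. The value divided by the expected cost of our tour is thus at least $V+1-\varepsilon-o(1)$. Take $a$ large, then $M$ large, and rescale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The upper bounds are \eqref{eq:sellke}. The space $\{0\}$ has a $1$-certificate, given by $N=1$ and $b_1=1$. The space $\R$ has a feasible $1$-certificate, given by the deterministic sequences
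\[
u=(0,1,-1),\qquad b=(0,1,0),\qquad y=(0,\tfrac12,0),
\]
for which $g=(-1,2,-1)$. By repeated use of Lemma~\ref{lem:plusone}, the space $\ell^1_d$ has $V$-certificates for all $0<V<d+1$ and feasible $V$-certificates for all $0<V<d$. Now apply Proposition~\ref{prop:cert}.
\end{proof}

\section{Lower Bound $\Omega(\sqrt{d\log N/\log d})$}

We now add $m$ coordinates at once. The offline player will set them during rounds in which they do not affect the requests. Because it is already moving in other directions during those rounds, setting them costs only a second-order amount.

\begin{lem}\label{lem:block}
Let $2\leq p<\infty$, $m\geq2500$ and $\mu=m^{1/q}$. Suppose $X$ has a strong $V$-certificate of length $N$ with $V\geq\mu/2$. Then $X\oplus_p\ell^p_m$ has a strong $(V+\mu/280)$-certificate of length at most $1323\,(V/\mu)^2mN$.
\end{lem}

\begin{proof}
Set
\[
L=\big\lceil(20V/\mu)^2\big\rceil\leq(21V/\mu)^2,\qquad \eta=L^{-1/2},\qquad T=Lm,\qquad a=T\Big(\frac{\eta}{20m}\Big)^{1/p}.
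\]
We use $M=3T$ rounds, so the length is as claimed. In the first and last $T$ rounds put $v_r=0$. Assign each of the middle $T$ rounds a coordinate $i(r)\in\{1,\dots,m\}$, using each coordinate $L$ times. In these rounds put $v_r=(V/a)\sigma_re_{i(r)}$, with independent uniform signs $\sigma_r$. Lemma~\ref{lem:glue} applies with $\kappa=V/a$. It gives $w_r=\sigma_re_{i(r)}/a$ in the middle rounds and $w_r=0$ in the others.

We first bound the value. Since
\[
a\,(\eta/20)^{1/q}=\frac{T\eta\,m^{-1/p}}{20}=\frac{\mu\sqrt L}{20}\geq V,
\]
we have $\kappa^q\leq\eta/20$ and hence $\beta\geq1-\eta/20$. The value is therefore at least $3TV(1-\eta/20)$.

Next we build the tour. Let $S_i$ be the sum of the $L$ signs assigned to coordinate $i$, and choose $\zeta\in\{\pm1\}^m$ with $\zeta_iS_i=|S_i|$.

The tours of the first $T$ copies join into a closed path of length $\Lambda_1=\sum_{r\leq T}\Gamma_r$. Traverse it at constant speed while moving $z$ at constant speed from $0$ to $a\zeta$. This is feasible because $w_r=0$. Its length is
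\[
(\Lambda_1^p+ma^p)^{1/p}\leq(T^p+ma^p)^{1/p}+(\Lambda_1-T)_+\leq T(1+\eta/20)+(\Lambda_1-T)_+.
\]
Since $\E\Lambda_1\leq T$ and $\operatorname{Var}\Lambda_1\leq T$, this length has $L^2$ norm at most $T(1+\eta/20)+\sqrt T$. In the last $T$ rounds we return $z$ to $0$ in the same way, with the same bound.

In a middle round $r$, hold $z=a\zeta$ and follow the $r$-th tour scaled by $s_r=1-\sigma_r\zeta_{i(r)}\in\{0,2\}$. This is feasible by \eqref{eq:scale}. The middle rounds have total length $\Lambda_2=\sum_rs_r\Gamma_r$, where the $\Gamma_r$ are independent of the signs and
\[
\sum_rs_r=T-\sum_{i=1}^m|S_i|.
\]
H\"older's inequality, with $\E S_i^2=L$ and $\E S_i^4\leq3L^2$, gives $\E|S_i|\geq\sqrt{L/3}$. Thus $\E\Lambda_2\leq T(1-\eta/\sqrt3)$. Given the signs, $\Lambda_2$ has variance at most $\sum_r s_r^2\leq2T$. Its conditional mean has variance at most $\sum_i\operatorname{Var}|S_i|\leq T$. It follows that
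\[
\|\Lambda_2\|_{L^2}\leq T(1-\eta/\sqrt3)+\sqrt{3T}.
\]

Now add the three parts and use $\sqrt T=T\eta/\sqrt m\leq T\eta/50$. The cost $\Gamma'$ of the new tour satisfies
\[
\|\Gamma'\|_{L^2}\leq3T-T\eta\Big(\frac1{\sqrt3}-\frac1{10}-\frac{2+\sqrt3}{50}\Big)\leq3T(1-\eta/8).
\]
Rescaling gives a strong certificate of any positive value up to
\[
V\,\frac{1-\eta/20}{1-\eta/8}\geq V+\frac{3\eta V}{40}\geq V+\frac{\mu}{280},
\]
where the last step uses $\eta V\geq\mu/21$.
\end{proof}

\begin{thm}\label{thm:lower}
There is a universal $c>0$ such that for $2\leq p<\infty$ and $N\geq d\geq2$,
\[
\alpha(\ell^p_d,N)\geq c\,d\min\Big\{1,\frac{\log N}{d\log d}\Big\}^{1/p}.
\]
For $d\geq2500$ this is witnessed by a feasible certificate of length at most $N$.
\end{thm}

\begin{proof}
For $d<2500$ the bound follows from $\alpha\geq1$, so assume $d\geq2500$. Set
\[
k=\min\Big\{\Big\lfloor\frac13\Big(\frac{\log N}{\log d}+2\Big)\Big\rfloor,\ \Big\lfloor\frac d{2500}\Big\rfloor\Big\},\qquad m=\lfloor d/k\rfloor,\qquad\mu=m^{1/q}.
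\]
Then $m\geq2500$, $d^{3k-2}\leq N$, and $k\geq c\min\{d,\log N/\log d\}$.

We start from the cube in $\ell^p_m$. For independent uniform signs $\epsilon_1,\dots,\epsilon_m$, with $\epsilon_n$ revealed at time $n$, put
\[
u_n=\epsilon_ne_n,\qquad b_n=\frac1{2m^{1/p}},\qquad y_n=\frac{(\epsilon_1,\dots,\epsilon_m)}{2m^{1/p}}.
\]
Here $g_n=u_n$ and $\Gamma=1$, so this is a strong $(\mu/2)$-certificate of length $m$.

Apply Lemma~\ref{lem:block} a total of $k-1$ times. The value stays below $k\mu$, so each application multiplies the length by at most $1323k^2m\leq d^3$. We obtain a strong certificate in $\ell^p_{km}$, and hence in $\ell^p_d$, of length at most $d^{3k-2}\leq N$. Its value is at least
\[
\frac{k\mu}{280}\geq\frac{k}{280}\Big(\frac d{2k}\Big)^{1/q}\geq\frac d{560}\Big(\frac kd\Big)^{1/p}.
\]
Proposition~\ref{prop:cert} completes the proof.
\end{proof}

\begin{cor}\label{cor:norms}
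For $N\geq d\geq2$, every $d$-dimensional normed space $X$ satisfies
\[
\alpha(X,N)\geq c\min\big\{d,\sqrt{d\log N/\log d}\big\}.
\]
\end{cor}

\begin{proof}
We may assume $d\geq5000$. Put $d'=\lceil d/2\rceil$. Milman's quotient-of-a-subspace theorem \cite{Mil85} provides a subspace $Y\subseteq X$ and a linear map $\Pi:Y\to\ell^2_{d'}$ of norm at most $1$, such that every $e\in\ell^2_{d'}$ has a preimage of norm at most $C\|e\|_2$. Here $C$ is universal.

Take the feasible $V$-certificate of Theorem~\ref{thm:lower} in $\ell^2_{d'}$. Request the sets $\{x\in Y:f_n(\Pi x)=0\}$, intersected with a large fixed ball. Applying \eqref{eq:weak} to the points $\Pi x_n$ shows that any online algorithm pays at least $V$ in expectation. Lifting the increments of the tour one at a time gives an offline path of expected cost at most $C$.
\end{proof}

This also proves the lower bound in part 3 of Theorem~\ref{thm:main} for $p<2$.

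\section{Competitive Ratio $O(\sqrt{d\log(2N/d)})$ in Euclidean Space}

The factor $\sqrt{\log N}$ in \eqref{eq:sellke} arises when a request raises the conjugate of the work function on only a tiny part of the sphere. We limit this by softening the requests and adding a quadratic term to the work function, which makes each increment Lipschitz. Regularized Steiner points are used for nested requests with $N\leq d$ in \cite{MG26}, and the doubling of scales below is as in \cite{AGGT21}.

In this section $|\cdot|$ is the Euclidean norm, $N\geq d\geq2$, and $\theta$ is uniform on the unit sphere. We use two standard facts. For a unit vector $w$ and $t\geq0$ we have $\mathbb P(\langle w,\theta\rangle\geq t)\leq e^{-dt^2/2}$ \cite[Lemma 2.2]{Bal97}. By the Poincar\'e inequality, a $1$-Lipschitz function of $\theta$ has variance at most $1/(d-1)$.

Put $f_n(x)=\dist(x,K_n)/\sqrt d$ and define the work function by
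\begin{equation}\label{eq:work}
W_0(x)=|x|,\qquad W_n(x)=\min_y\big\{W_{n-1}(y)+f_n(y)+|x-y|\big\}.
\end{equation}
Each $W_n$ is convex and $1$-Lipschitz. It satisfies $|x|\leq W_{n-1}(x)\leq W_n(x)\leq W_{n-1}(x)+f_n(x)$ and $W_n(0)\leq2\,\OPT_n$. For a scale $D>0$, let
\[
\Phi_n(v)=\min_x\Big\{W_n(x)+\frac{|x|^2}{32D}-\langle v,x\rangle\Big\},
\]
and let $z_n(v)$ be the unique minimizer. Then $\nabla\Phi_n=-z_n$. Write $\Delta_n=\Phi_n-\Phi_{n-1}$, and let $s_n^D$ be the average of $z_n(v)$ over the ball $|v|\leq1/2$.

\begin{lem}\label{lem:reg}
If $\OPT_n\leq D$ and $|v|\leq1/2$, then
\[
\sum_{j\leq n}\Delta_j(v)\leq2D,\qquad |z_n(v)|\leq4D,\qquad \Delta_n(v)\geq f_n(z_n(v)),\qquad |\nabla\Delta_n(v)|\leq\frac{16D}{\sqrt d}.
\]
\end{lem}

\begin{proof}
Write $z=z_n(v)$ and $z'=z_{n-1}(v)$. The first two bounds follow from $\Phi_0(v)=0$ and $|z|/2\leq\Phi_n(v)\leq W_n(0)\leq2D$.

The subgradient $v-z/(16D)$ of $W_n$ at $z$ therefore has norm at most $3/4$. If $y$ attains the minimum in \eqref{eq:work} for $x=z$, then
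\[
W_n(z)\geq W_n(y)+|z-y|\geq W_n(z)+|z-y|/4.
\]
So $y=z$, and $W_n(z)=W_{n-1}(z)+f_n(z)$.

Let $F(x)=W_{n-1}(x)+|x|^2/(32D)-\langle v,x\rangle$, which is minimized at $z'$. Since $W_n\leq W_{n-1}+f_n$ with equality at $z$, the function $F+f_n$ is minimized at $z$, with value $\Phi_n(v)$. This gives $\Delta_n(v)\geq f_n(z)$. Adding the strong convexity inequalities for $F$ and $F+f_n$ yields
\[
\frac{|z-z'|^2}{16D}\leq f_n(z')-f_n(z)\leq\frac{|z-z'|}{\sqrt d}.
\]
As $\nabla\Delta_n(v)=z'-z$, the last bound follows.
\end{proof}

\begin{lem}\label{lem:phase}
Summing over all $n\leq N$ with $\OPT_n\leq D$, we have
\[
\sum_n\dist(s_n^D,K_n)\leq2D\sqrt d,\qquad \sum_n|s_n^D-s_{n-1}^D|\leq CD\sqrt{d\log(2N/d)}.
\]
\end{lem}

\begin{proof}
By convexity and Lemma~\ref{lem:reg}, $f_n(s_n^D)$ is at most the average of $\Delta_n$ over $|v|\leq1/2$. These averages sum to at most $2D$, which proves the first bound.

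For the second, let $H_n(\theta)=\Delta_n(\theta/2)\geq0$ and $\gamma_n=\E H_n$, so that $\sum_n\gamma_n\leq2D$. The function $H_n$ is $(8D/\sqrt d)$-Lipschitz, so $\|H_n\|_{L^2}\leq\gamma_n+12D/d$. The divergence theorem gives
\[
s_n^D-s_{n-1}^D=-2d\,\E[H_n(\theta)\,\theta].
\]
For a unit vector $w$ and $\tau\geq0$, the tail bound gives
\[
\E\big(\langle w,\theta\rangle-\tau/\sqrt d\big)_+^2\leq e^{-\tau^2/2}\int_0^\infty2t\,e^{-dt^2/2}\,\mathrm dt=\frac2d\,e^{-\tau^2/2}.
\]
Bound $\langle w,\theta\rangle$ by $\tau/\sqrt d+(\langle w,\theta\rangle-\tau/\sqrt d)_+$, apply Cauchy--Schwarz to the second term, and maximize over $w$. We obtain
\[
|s_n^D-s_{n-1}^D|\leq2\sqrt d\,\Big(\tau\gamma_n+\sqrt2\,e^{-\tau^2/4}\big(\gamma_n+12D/d\big)\Big).
\]
Take $\tau=2\sqrt{\log(N/d)}$, so that $e^{-\tau^2/4}=d/N$, and sum over $n$.
\end{proof}

\begin{thm}\label{thm:euclid}
There is an algorithm in $\ell^2_d$, not depending on $N$, which is $C\sqrt{d\log(2N/d)}$-competitive on $N$ requests for every $N\geq d\geq 2$.
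\end{thm}

\begin{proof}
While $\OPT_n=0$, put $s_n=0$, which lies in $K_n$. Afterwards let $D_n=2^{\lceil\log_2\OPT_n\rceil}$ and $s_n=s_n^{D_n}$. The algorithm moves to the point of $K_n$ nearest to $s_n$. Its cost is at most
\[
\sum_n|s_n-s_{n-1}|+2\sum_n\dist(s_n,K_n).
\]
At the step where the scale first becomes $D$, Lemma~\ref{lem:reg} gives $|s_n-s_{n-1}|\leq8D$. By Lemma~\ref{lem:phase}, all other terms at scale $D$ contribute at most $CD\sqrt{d\log(2N/d)}$. The scales used sum to at most $4\,\OPT_N$.
\end{proof}

\section{Competitive Ratio in $\ell^p$}

For $1<p<\infty$ the functional Steiner point itself suffices. As remarked in \cite{Sel20}, its Euclidean analysis extends to other norms given a concentration estimate, which we supply. For $p=1$ the dual ball is a cube and no such estimate holds, so we change the averaging measure.

\begin{thm}\label{thm:lp}
For $1\leq p<\infty$ and $N\geq d\geq2$ we have $\alpha(\ell^p_d,N)\leq C_p\,d\min\{1,(\log N)/d\}^{1/\bar p}$.
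\end{thm}

\begin{proof}
Put $\lambda=\log(2N)$. By \eqref{eq:sellke} we may assume $\lambda\leq d$. Let $W_0(x)=\|x\|$ and $W_n(x)=\min_{y\in K_n}\{W_{n-1}(y)+\|x-y\|\}$. For $v\in B_1^*$ and $n\geq 1$, the concave conjugate of $W_n$ is
\[
W_n^*(v)=\inf_x\big\{W_n(x)-\langle v,x\rangle\big\}=\min_{y\in K_n}\big\{W_{n-1}(y)-\langle v,y\rangle\big\}.
\]
It is Lipschitz, and $-\nabla W_n^*\in K_n$ almost everywhere. On $B_1^*$ we have $W_0^*=0$, and the increments $\Delta_n=W_n^*-W_{n-1}^*$ are nonnegative with sum at most $2\,\OPT_N$.

For a probability density $\nu$ on $B_1^*$, the points $x_n=-\int\nabla W_n^*(v)\,\nu(v)\,\mathrm dv$ therefore define a valid algorithm. Choose $w_n\in B_1^*$ with $\langle w_n,x_n-x_{n-1}\rangle=\|x_n-x_{n-1}\|$. We will use the standard bound
\begin{equation}\label{eq:max}
\E\max_{n\leq N}|Z_n|\leq\frac{\lambda+A}t\qquad\text{if } t>0\text{ and }\log\E e^{\pm tZ_n}\leq A\text{ for all }n.
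\end{equation}

Suppose first that $1<p<\infty$, and take $\nu$ uniform. Let $\theta$ have the cone measure on $\partial B_1^*$, and let $\mathsf n(\theta)$ be the outward normal with $\langle\mathsf n(\theta),\theta\rangle=1$. The divergence theorem gives $x_n-x_{n-1}=-d\,\E[\Delta_n(\theta)\mathsf n(\theta)]$. So the competitive ratio is at most $2d\,\E\max_n|\langle w_n,\mathsf n(\theta)\rangle|$.

Let $G$ have independent coordinates with density proportional to $e^{-|t|^q}$. Then $\theta=G/\|G\|_q$ has the cone measure and is independent of $\|G\|_q$ \cite{SZ90}. With $\xi_i=\operatorname{sgn}(G_i)|G_i|^{q-1}$, we have $\mathsf n(\theta)=\xi/\|\xi\|_p$ and $\|\xi\|_p=\|G\|_q^{q-1}$. By independence, and since $\E\|\xi\|_p\geq d^{1/p}\,\E|\xi_1|$, the ratio is at most
\[
2d\,\frac{\E\max_n|\langle w_n,\xi\rangle|}{\E\|\xi\|_p}\leq C_p\,d^{1/q}\,\E\max_n|\langle w_n,\xi\rangle|.
\]
The variable $\xi_1$ is symmetric and $\E e^{|\xi_1|^p/2}<\infty$. Hence $\log\E e^{t\xi_1}\leq C_pt^2$ for $|t|\leq1$, and Young's inequality gives $\log\E e^{t\xi_1}\leq C_p|t|^q$ for $|t|\geq1$.
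\begin{itemize}
\item If $p\geq2$, then $\log\E e^{\pm t\langle w_n,\xi\rangle}\leq C_pt^q$. Taking $t=\lambda^{1/q}$ in \eqref{eq:max} gives ratio $C_p\,d^{1/q}\lambda^{1/p}$.
\item If $p<2$, then $\|w_n\|_2^2\leq d^{1-2/q}$, so $\log\E e^{\pm t\langle w_n,\xi\rangle}\leq C_p(t^2d^{1-2/q}+t^q)$. For $t=\sqrt\lambda\,d^{1/q-1/2}$ both terms in parentheses are at most $\lambda$. This gives ratio $C_p\sqrt{d\lambda}$.
\end{itemize}

Finally let $p=1$, so that $B_1^*=[-1,1]^d$. Put $\delta=\sqrt{\lambda/d}\leq1$ and take
\[
\nu(v)=\prod_{i=1}^d\rho(v_i),\qquad \rho(t)\propto(1+\delta-|t|)^3\quad\text{on }[-1,1].
\]
The normalizing integral for $\rho$ is at least $1/2$, so $\rho(\pm1)\leq2\delta^3$. For $v$ drawn from $\nu$, the variables $\xi_i=(\log\rho)'(v_i)$ are independent and symmetric, with $|\xi_i|\leq3/\delta$ and $\E\xi_i^2\leq54$. Integrating by parts in each coordinate, and bounding the contribution of each of the $2d$ facets separately, gives
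\[
\sum_n\|x_n-x_{n-1}\|\leq2\,\OPT_N\Big(\E\max_n|\langle w_n,\xi\rangle|+4d\delta^3\Big).
\]
Take $t=\delta/3$. The inequality $e^x\leq1+x+x^2$ for $|x|\leq1$ gives $\log\E e^{\pm t\langle w_n,\xi\rangle}\leq54dt^2=6\lambda$. By \eqref{eq:max} the ratio is at most $2(21\lambda/\delta+4d\delta^3)\leq50\sqrt{d\lambda}$.
\end{proof}

\begin{rem}
We do not know the exact order of $\alpha(\ell^2_d,N)$ for all $N$. At $N=d^2$, for instance, our bounds are $\Omega(\sqrt d)$ and $O(\sqrt{d\log d})$. We conjecture that the lower bound in Theorem~\ref{thm:main} is the correct one, but we have no proof of this.
\end{rem}

\end{document}
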